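\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Id}{\mathrm{Id}}

\title[An Elementary Proof of the Partial Reduction Theorem]
{An Elementary Proof of the Partial Reduction Theorem for Hamiltonian Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jovanovi\'c's partial reduction theorem says that a Hamiltonian flow
which preserves one level of the momentum map of a compact connected
group descends to the reduced space, even if the Hamiltonian is not
invariant. We prove it, for an arbitrary level, without invariant
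extensions of the Hamiltonian and without the structure theory of
compact Lie groups. The only global step is settled by choosing the
logarithm of a group element that is nearest to the momentum value.
\\ {\sc MSC:} 37J15, 53D20, 22E15
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invariant relation can lower the order of a Hamiltonian system in
much the same way as a first integral. For relations given by a
momentum map, this is the content of the partial reduction theorem of
Jovanovi\'c \cite[Theorem 1]{Jo}. The purpose of this note is to give
a short proof of that theorem from first principles.

\subsection{The Hess--Appel'rot Relation}
The model example is a heavy rigid body with a fixed point. Direct the
third axis of the moving frame through the mass center. Let $\vec m$
be the angular momentum and $(a_{ij})$ the inverse inertia tensor.
In the Hess--Appel'rot case $a_{11}=a_{22}$ and $a_{12}=0$, so that
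$$
\dot m_3=(a_{23}m_1-a_{13}m_2)\,m_3 .
$$
The momentum $m_3$ of rotations about the third axis is in general not
conserved, but its zero level is invariant. On that level the motion
projects to the motion of a spherical pendulum, as Zhukovskii
observed (see \cite{Jo,DGJ}).

\subsection{Reduced Spaces}
Let $(M,\omega)$ be a symplectic manifold, with Hamiltonian vector
fields defined by $dh(v)=\omega(v,X_h)$. Let a Lie group $G$ act on
$M$ freely, properly and symplectically, with an equivariant momentum
map $\Phi:M\to\g^*$. Thus the generator $\xi_M$ of $\xi\in\g$ is the
Hamiltonian vector field of $(\Phi,\xi)$. For a regular value $\eta$
with coadjoint orbit $\mathcal O_\eta$ and isotropy group $G_\eta$, put
$$
M_\eta=\Phi^{-1}(\eta),\qquad
M_{\mathcal O_\eta}=\Phi^{-1}(\mathcal O_\eta),\qquad
N_\eta=M_\eta/G_\eta .
$$
The projection $\pi:M_\eta\to N_\eta$ is a surjective submersion, and
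the symplectic form $\omega_\eta$ of $N_\eta$ is defined by
\begin{equation}\label{form}
\pi^*\omega_\eta=\omega\vert_{M_\eta}
\end{equation}
(Marsden and Weinstein \cite{MW}). This construction is needed to
state the theorem, and we take nothing else from reduction theory.

\subsection{Earlier Proofs}
The proof in \cite{Jo} compares the Hamiltonian $h$ with a
$G$-invariant function $h^*$ that agrees with it on $M_\eta$. To
construct $h^*$, one identifies $N_\eta$ with $M_{\mathcal O_\eta}/G$
and extends from $M_{\mathcal O_\eta}$ to $M$. One then reduces the
flow of $h^*$, expands $h-h^*$ in the components of $\Phi-\eta$, and
uses Poisson brackets with invariant functions to show that
$X_{h-h^*}$ is vertical. The later accounts \cite{Jo2,DGJ} work at the
level $\eta=0$.

The shortest route previously available, as far as we know, goes
through presymplectic reduction (see \cite[Ch.~III]{LM} and, for a
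recent version with coisotropic invariant submanifolds,
\cite[Theorem 1]{AEG}). It shows that $h$ and $X_h$ descend to the
space of characteristic leaves of $M_\eta$. These leaves are the
orbits of the \emph{identity component} of $G_\eta$.

Both routes must therefore be completed by the theorem that $G_\eta$
is connected when $G$ is compact and connected, which \cite{Jo} quotes.
This is the hard part of the argument. Its usual proof presents
$G_\eta$ as the centralizer of a torus, and then uses Kronecker's
density theorem and Cartan's theorem that every element lies in a
maximal torus. Cartan's theorem, in turn, is proved by a mapping degree
computation, by the Hopf--Rinow theorem, or by induction on the
dimension (see, e.g., \cite[Ch.~IV]{BD}, \cite[Ch.~IV]{Kn}).

\subsection{Outline and Results}
In Section 2 we prove the theorem in its original generality
(Theorem \ref{main}). The function $h^*$ and the characteristic
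foliation do not appear, and the whole chain of results on tori is
replaced by one short lemma on logarithms (Lemma \ref{log}). Its proof
uses an invariant scalar product, the elementary identities for the
exponential map, and the inverse function theorem. We also recover the
integrability statement of \cite{Jo} (Corollary \ref{cor}), without
invariant polynomials.

In Section 3 we show that the theorem itself implies the connectedness
of $G_\eta$. So this step can be simplified but not bypassed.

\section{Partial Reductions and Invariant Tori}

Throughout this section $G$ is compact and connected, and $h$ is an
arbitrary smooth function on $M$.

\begin{theorem}[Jovanovi\'c \cite{Jo}]\label{main}
{\rm (i)} If $h\vert_{M_{\mathcal O_\eta}}$ is $G$-invariant, then the
flow of $X_h$ preserves $M_\eta$.

{\rm (ii)} If the flow of $X_h$ preserves $M_\eta$, then
$h\vert_{M_\eta}$ is $G_\eta$-invariant.

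Under either hypothesis, $h\vert_{M_\eta}=H\circ\pi$ for a smooth
function $H$ on $N_\eta$, and
\begin{equation}\label{projection}
d\pi\,(X_h(x))=X_H(\pi(x)),\qquad x\in M_\eta .
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Theorem 2]{Jo}}]\label{cor}
In the situation of Theorem \ref{main}, let $F_1,\dots,F_m$, where
$2m=\dim N_\eta$, be commuting integrals of $X_H$, independent almost
everywhere. Put $f_i=F_i\circ\pi$.

{\rm (i)} The levels $\mathcal M_c=\{f_1=c_1,\dots,f_m=c_m\}$ foliate
almost all of $M_\eta$ by invariant isotropic manifolds of dimension
$m+\dim G_\eta$.

{\rm (ii)} Let $\eta$ be a regular element of $\g^*$, so that the Lie
algebra $\g_\eta$ of $G_\eta$ is Abelian. If the $f_i$ extend to
commuting $G$-invariant functions on an invariant neighborhood of
$M_\eta$, then every compact regular component of $\mathcal M_c$ is a
torus.
\end{corollary}

The following lemma is all that the proof of Theorem \ref{main}
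requires from the group.

\begin{lemma}\label{log}
If $g\in G$ and $\zeta\in\g$ satisfy $\Ad_g\zeta=\zeta$, then
$g=\exp\xi$ for some $\xi\in\g$ with $[\xi,\zeta]=0$.
\end{lemma}

The statement of the lemma is classical, and so are the ingredients of
our proofs. Obtaining commutation from an extremum is Hunt's idea
\cite{Hu}; he applied it to an adjoint orbit, and we apply it to the
set of logarithms of $g$. The conjugation map (\ref{psi}) below is
familiar from the inductive proof of Cartan's theorem
\cite[Ch.~IV]{Kn}. The computation (\ref{pullback}) is the standard one
of symplectic reduction \cite{MW,LM}. The simplification lies in their
combination, which we have not seen elsewhere. One minimization gives
both the commutation and the equivalence (\ref{equiv}). The latter
makes the existence of a logarithm a locally constant property, so that
no induction, degree or geodesic is needed.

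\medskip

\noindent{\it Proof of Lemma \ref{log}.}
Fix an $\Ad_G$-invariant scalar product $\langle\cdot,\cdot\rangle$ on
$\g$, and put $E=\exp(\g)$.

First suppose that $g\in E$. Let $\xi$ be a point of the nonempty closed
set $\exp^{-1}(g)$ nearest to $\zeta$, and let $\theta=[\xi,\zeta]$.
Since $\Ad_g$ fixes $\xi$ and $\zeta$, it fixes $\theta$. Hence
$\exp t\theta$ commutes with $g$, and the curve $\Ad_{\exp t\theta}\xi$
stays in $\exp^{-1}(g)$. By minimality,
$$
0=\frac12\frac{d}{dt}\Big\vert_{t=0}\vert\Ad_{\exp t\theta}\xi-\zeta\vert^2
=\langle[\theta,\xi],\xi-\zeta\rangle
=\langle\theta,[\xi,\xi-\zeta]\rangle=-\vert\theta\vert^2 .
$$
This proves the lemma for $g\in E$.

It remains to see that $E=G$. Whenever $\Ad_g\zeta=\zeta$, we have
\begin{equation}\label{equiv}
g\in E\quad\Longleftrightarrow\quad g\exp\zeta\in E .
\end{equation}
Indeed, if $g\in E$, then $g\exp\zeta=\exp(\xi+\zeta)$ with $\xi$ as
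above. The converse is the same implication for the pair
$(g\exp\zeta,-\zeta)$. Now take any $g\in G$ and consider the map
\begin{equation}\label{psi}
\psi(u,\zeta)=\exp(-u)\,(g\exp\zeta)\exp u,\qquad
u\in\g,\quad \zeta\in\ker(\Ad_g-\Id).
\end{equation}
Its differential at the origin, followed by right translation by
$g^{-1}$, is $(u,\zeta)\mapsto(\Ad_g-\Id)u+\zeta$. This is onto: as
$\Ad_g$ is orthogonal, the image and the kernel of $\Ad_g-\Id$ are
orthogonal complements. So the image of $\psi$ contains a neighborhood
of $g$. By (\ref{equiv}) and the invariance of $E$ under conjugation,
this image lies either inside $E$ or outside $E$. Thus the nonempty set
$E$ is open and closed, and $E=G$. $\Box$

\medskip

\noindent{\it Proof of Theorem \ref{main}.}
The closed submanifold $M_\eta$ is preserved by the flow exactly when
$d\Phi(X_h)=0$ at its points. Since
$(d\Phi(X_h),\xi)=\omega(X_h,\xi_M)=-dh(\xi_M)$, this condition reads
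\begin{equation}\label{criterion}
dh(\xi_M)=0\ \text{ on } M_\eta,\quad\text{for all }\xi\in\g .
\end{equation}

(i) For $x\in M_\eta$ the orbit $G\cdot x$ lies in
$M_{\mathcal O_\eta}$, so $h$ is constant on it. This gives
(\ref{criterion}), and also the $G_\eta$-invariance of $h\vert_{M_\eta}$.

(ii) Write $\eta=\langle\zeta,\cdot\rangle$, so that
$G_\eta=\{g\,\vert\,\Ad_g\zeta=\zeta\}$. Given $g\in G_\eta$, take $\xi$
from Lemma \ref{log}. Then $\Ad_{\exp t\xi}\zeta=e^{t\ad_\xi}\zeta=\zeta$.
Hence, for $x\in M_\eta$, the path $\exp(t\xi)\cdot x$ joins $x$ to
$g\cdot x$ inside $M_\eta$. By (\ref{criterion}), $h$ is constant along it.

In both cases $h\vert_{M_\eta}=H\circ\pi$, and $H$ is smooth because
$\pi$ is a surjective submersion. As $X_h$ is tangent to $M_\eta$,
(\ref{form}) gives, for every $v\in T_xM_\eta$,
\begin{equation}\label{pullback}
\omega_\eta(d\pi(v),d\pi(X_h))=\omega(v,X_h)=dh(v)=dH(d\pi(v)).
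\end{equation}
The vectors $d\pi(v)$ fill $T_{\pi(x)}N_\eta$, so $d\pi(X_h(x))$
satisfies the equation that defines $X_H(\pi(x))$. $\Box$

\medskip

\noindent{\it Proof of Corollary \ref{cor}.}
(i) Where the $F_i$ are independent, their common level $\mathcal N_c$
is Lagrangian. Over this set $\mathcal M_c=\pi^{-1}(\mathcal N_c)$ is a
manifold of dimension $m+\dim G_\eta$. It is isotropic by (\ref{form})
and invariant by (\ref{projection}).

(ii) Apply Theorem \ref{main} to the extensions of the $f_i$. The fields
$X_{f_i}$ are tangent to $M_\eta$ and project to the frame $X_{F_i}$ of
$\mathcal N_c$. The fields $\xi_M$, for $\xi$ in a basis of $\g_\eta$,
form a frame of $\ker d\pi$. Together they form a frame on each regular
component of $\mathcal M_c$. They commute, since the $f_i$ are
invariant and in involution and $\g_\eta$ is Abelian. Finally, a compact
connected manifold with a frame of commuting vector fields is a torus
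\cite[\S 49]{Ar}. $\Box$

\begin{remark}
As pointed out in \cite{Jo}, the motion on these tori need not be
quasi-periodic. For instance, let $S^1$ act on $T^*\T^2$ by shifting
$\varphi_2$, and take $\eta=0$, $h=p_1+p_2\sin\varphi_2$, $F_1=p_1$.
On each torus $p_1=c$, $p_2=0$, the equations $\dot\varphi_1=1$,
$\dot\varphi_2=\sin\varphi_2$ have two limit cycles.
\end{remark}

\section{Disconnected Isotropy Groups}

Compactness entered the proof of Theorem \ref{main} only in (ii), to
join $x$ to $g\cdot x$ within an orbit of $G_\eta$. Hence (i), together
with (\ref{projection}), holds for all free proper actions, and so does
(ii) if $G_\eta$ is connected. This last condition is also necessary.

\begin{example}
Let $G$ be any Lie group, and suppose that $G_\eta$ differs from its
identity component $G_\eta^o$. Let $G$ act on $M=T^*G$ by lifted left
translations. In the right trivialization $M\approx G\times\g^*$ we have
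$$
k\cdot(g,\mu)=(kg,k\cdot\mu),\qquad \Phi(g,\mu)=\mu,\qquad
M_\eta=G\times\{\eta\},
$$
where $k\cdot\mu$ is the coadjoint action. The infinitesimal action
$\xi\mapsto\xi\cdot\eta$ has kernel $\g_\eta$. So there is a linear map
$s:\g^*\to\g$ with $\xi-s(\xi\cdot\eta)\in\g_\eta$ for all $\xi\in\g$.
Pulling back a bump function from $G_\eta^o\backslash G$, we get a
smooth function $w$ on $G$ that is left invariant under $G_\eta^o$ but
not under $G_\eta$. Put
$$
h(g,\mu)=w\big(\exp(-s(\mu-\eta))\,g\big).
$$
At a point $(g,\eta)$, the number $dh(\xi_M)$ is the derivative of $w$
along the right-invariant vector field of $\xi-s(\xi\cdot\eta)$, which
is zero. By (\ref{criterion}), the flow of $X_h$ preserves $M_\eta$.
However, $h\vert_{M_\eta}=w$ does not descend to $N_\eta$.
\end{example}

For example, (ii) fails for the connected group $SL(2,\R)$ when $\eta$
corresponds to $\diag(1,-1)$ under the trace form, since the diagonal
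subgroup has two components. For compact connected $G$, the example
shows that any proof of Theorem \ref{main} also proves that $G_\eta$ is
connected.

\end{document}
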